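\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{dfn}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\tV}{\tilde V}
\newcommand{\tG}{\tilde G}
\newcommand{\tN}{\tilde N}
\newcommand{\tU}{\tilde U}
\newcommand{\tX}{\tilde X}
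\newcommand{\tR}{\tilde R}
\newcommand{\tB}{\tilde B}
\newcommand{\tm}{\tilde m}
\newcommand{\tga}{{\tilde\gamma}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Max}{\operatorname{Max}}

\title{Theta lifting of generalized Whittaker models through a single mixed model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(G,\tG)$ be a type I reductive dual pair over a local field of characteristic $0$, and let $\Orb$ and $\Theta(\Orb)$ be nilpotent orbits which correspond, under the moment maps, through an injective map of the standard modules. Gomez and Zhu proved that the generalized Whittaker models of type $\Theta(\Orb)$ of a full theta lift $\Theta(\pi)$ are those of type $\Orb$ of the contragredient of $\pi$. We give a short proof, valid over all such fields. It uses one mixed model of the oscillator representation and one orbit of $G$. In the Archimedean case, an identity in the Weyl algebra takes the place of both the analysis of transverse derivatives and the growth estimates.
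\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main result}

Fix a local field $k$ of characteristic $0$ and a non-trivial unitary character $\psi$ of $k$. By the Stone--von Neumann theorem, each symplectic space over $k$ has a unique smooth irreducible unitarizable \emph{Heisenberg representation} $h$, with
\[
h(w)h(w')=\psi(\tfrac12\langle w,w'\rangle)\,h(w+w').
\]
Let $G$ be the isometry group of an $\epsilon$-Hermitian module $V$, and let $\kappa$ be the invariant form on its Lie algebra $\g$ given in Section \ref{sec:notation}. An $\slt$-triple $\gamma=\{X,H,Y\}\subset\g$, which may be zero, grades $V=\bigoplus V_j$ and $\g=\bigoplus\g_j$ by the eigenvalues of $H$. Put
\[
\n=\g_{\le-1},\qquad \uu=\g_{\le-2},\qquad N=\exp\n,\qquad U=\exp\uu,
\]
and write $M_X$ for the centralizer of $\gamma$ in $G$. The form $\kappa(X,[\cdot,\cdot])$ is symplectic on $\g_{-1}$. If $(h_\gamma,\Ss_\gamma)$ is its Heisenberg representation, then
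\begin{equation}\label{eq:rho}
\rho_\gamma(\exp R)=\psi(\kappa(X,R))\,h_\gamma(R_{-1}),\qquad R\in\n,
\end{equation}
defines an irreducible representation of $N$. The subgroup $U$ acts in it by a character $\chi_\gamma$.

For Archimedean $k$, smooth representations of reductive groups are understood to be Casselman--Wallach representations, linear maps are continuous, and $\otimes$ is the completed projective tensor product.

\begin{dfn}[\cite{MW87,GZ14}]
The space of \emph{generalized Whittaker models} of a smooth representation $\pi$ of $G$ is $\Wh_\gamma(\pi)=\Hom_N(\pi,\Ss_\gamma)$. Up to isomorphism it depends only on the orbit $\Orb$ of $X$, called the \emph{type} of $\gamma$, and it is also written $\Wh_\Orb(\pi)$.
\end{dfn}

Now let $(G,\tG)$ be a type I dual pair with standard modules $V$ and $\tV$. Objects attached to $\tG$ carry a tilde. Let $(h,\Y)$ be the Heisenberg representation of $W=\Hom(V,\tV)$. The oscillator representation $\omega$ on $\Y$ is a representation of $\mathbf G\times\tilde{\mathbf G}$, where the bold letters denote covers of degree one or two. Any of the usual normalizations may be used. A representation is \emph{genuine} if the kernel of the covering acts in it as it does in $\omega$. Unipotent subgroups lift canonically to the covers, and we mention the covers only where they matter. For $\pi$ irreducible and genuine, the largest $\pi$-isotypic quotient of $\Y$ is $\pi\otimes\Theta(\pi)$, where $\Theta(\pi)$ is the \emph{full theta lift}.

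The moment maps send $T\in W$ to $T^*T\in\g$ and $TT^*\in\tilde\g$. If $T$ is injective and $T^*T$ lies in a nilpotent orbit $\Orb$, the orbit of $TT^*$ is denoted by $\Theta(\Orb)$. For two triples $\gamma$ and $\tga$, set
\[
\Orb^{\Max}_{\gamma,\tga}=\{T\in W \mid T\text{ is injective},\ T^*T=X,\ TT^*=\tX,\ TV_j\subset\tV_{j+1}\text{ for all }j\}.
\]

A central cover of $M_X$ acts on $\Wh_\gamma(\pi)$. To describe it without choices, consider the pairs $(m,a)$ in which $m\in\mathbf G$ lies over $M_X$ and $a$ is a unitary automorphism of $\Ss_\gamma$ with $a\rho_\gamma(n)a^{-1}=\rho_\gamma(mnm^{-1})$. Let $M_{\chi_\gamma}$ be the group of these pairs, modulo the pairs $(\varepsilon,\omega(\varepsilon))$ with $\varepsilon$ in the kernel of $\mathbf G\to G$. It is a central extension of $M_X$ by the circle. For genuine $\pi$ it acts on $\Wh_\gamma(\pi)$ by $\lambda\mapsto a\circ\lambda\circ\pi(m)^{-1}$.

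Our purpose is to give a new proof of the following result.

\begin{theorem}[Gomez--Zhu {\cite[Theorem 1.1]{GZ14}}]\label{thm:main}
Let $\pi$ be a smooth irreducible genuine representation of $G$, with contragredient $\check\pi$. Let $\Orb\subset\g$ be a nilpotent orbit containing $T^*T$ for some injective $T\in W$. Then
\[
\Wh_{\Theta(\Orb)}(\Theta(\pi))\cong\Wh_\Orb(\check\pi).
\]
More precisely, if $\gamma$ and $\tga$ have types $\Orb$ and $\Theta(\Orb)$, then $\Orb^{\Max}_{\gamma,\tga}$ is non-empty. Each $T$ in it gives a surjective homomorphism $\phi_T:\tilde M_{\chi_\tga}\to M_{\chi_\gamma}$, lying over $\tm\mapsto T^{-1}\tm T$, and an isomorphism
\[
\Phi_T:\Wh_\gamma(\check\pi)\longrightarrow\Wh_\tga(\Theta(\pi))
\]
such that $x\cdot\Phi_T(\lambda)=\Phi_T(\phi_T(x)\cdot\lambda)$ for all $x\in\tilde M_{\chi_\tga}$.
\end{theorem}

\noindent{\bf Remarks}: (a) For non-Archimedean $k$ and pairs in the stable range, the theorem goes back to M\oe glin \cite{Mo98}. The proof in \cite{GZ14} computes the $(\tU,\chi_\tga)$-coinvariants of $\Y$ by induction on the height of the gradings, changing the dual pair at each stage. For Archimedean $k$, each stage uses transverse jet bundles along singular orbits, and estimates for rapidly decreasing functions. The extension to other orbits in \cite{Zh18} follows the same induction. See \cite[Section 3]{Zh25} for a recent detailed account, and \cite{Wa23,PW23} for analogues over number fields and finite fields.

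\noindent(b) In \cite{GZ14}, $M_{\chi_\gamma}$ stands for some central cover of $M_X$ to which $\rho_\gamma$ extends. Every such choice maps to the group defined above. Given a finite cover with an extension of $\rho_\gamma$, pulling back by $\phi_T$ yields a finite cover of $\tilde M_{\tX}$ with an extension of $\rho_\tga$, and the theorem holds for these two covers. If the two extensions are instead prescribed independently, $\Phi_T$ is equivariant up to a character which does not depend on $\pi$. Such a character can occur. For $(\mathrm{SL}_2,\mathrm O_{2n})$ with the usual splitting, the signs by which $-1$ acts on $\pi$ and $\Theta(\pi)$ differ by the value of the discriminant character at $-1$.

\medskip

We work in one model of $\Y$, consisting of Schwartz functions on $\X=\Hom(V,\tV_{>0})$. Let $\X^\circ$ be the open set of surjective maps. Over $\X^\circ$, an abelian subgroup of $\tU$ cuts out a single $G$-orbit, by Witt's theorem. Frobenius reciprocity and the Stone--von Neumann theorem then give the answer at once. The real point is that $(\tU,\chi_\tga)$-equivariant linear forms extend uniquely from $\X^\circ$ to $\X$. This is the key Proposition \ref{prop:key}. For Archimedean $k$, we deduce both uniqueness and existence from one algebraic fact, Lemma \ref{lem:weyl}: in any module over the Weyl algebra, a $\chi_\tga$-eigenvector killed by a power of the ideal of maximal minors is zero. The description of the coinvariants by functions on $N\backslash G$, found in \cite{GZ14}, is neither used nor reproved.

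Several ideas come from earlier work. The use of Witt's theorem in a Schr\"odinger model is classical for Whittaker and Bessel models \cite{Fu95,GRS97}. The symplectic identity in Lemma \ref{lem:S}(c) is a form of the one in \cite[Section 5.4]{GZ14}. The non-Archimedean half of the key proposition is an argument of the Bernstein--Zelevinsky type \cite{BZ76}. Generalized eigenvectors of a nilpotent Lie algebra are a familiar tool for Whittaker vectors \cite{Ko78,CHM00}. Multiplying an equivariant distribution by a power of an invariant polynomial in order to extend it is the starting point of \cite{GSS16}, where the power is then removed by analytic continuation. Here it is removed by Lemma \ref{lem:weyl}.

Section \ref{sec:pairs} contains the linear algebra, and Section \ref{sec:osc} recalls mixed models. In Section \ref{sec:main} we state the key proposition, derive the theorem from it, and then prove it. The Appendix lists the general facts on Schwartz functions that we use. No result of \cite{GZ14} is assumed.

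\section{Dual pairs and lifting of nilpotent orbits}\label{sec:pairs}

\subsection{Notation}\label{sec:notation}
Let $D$ be $k$, a quadratic extension of $k$, or a quaternion division algebra over $k$, with its standard involution. Let $(V,B)$ and $(\tV,\tB)$ be non-degenerate right $\epsilon$- and $\tilde\epsilon$-Hermitian $D$-modules, with $\epsilon\tilde\epsilon=-1$. The forms are linear in the second variable, and maps between modules are $D$-linear. Adjoints are defined by $\tB(wv,\tilde v)=B(v,w^*\tilde v)$ and the analogous formulas. With $\Tr$ the trace over $k$, put
\[
\langle w,w'\rangle=\Tr(w^*w')\quad(w,w'\in W),\qquad \kappa(R,R')=\tfrac12\Tr(R^*R')\quad(R,R'\in\g),
\]
and define $\tilde\kappa$ in the same way. The group $G\times\tG$ acts on $W$ by $(g,\tilde g)w=\tilde gwg^{-1}$. For $\xi=(R,\tR)\in\g\oplus\tilde\g$ we have $\xi w=\tR w-wR$, and so
\begin{equation}\label{eq:moment}
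\tfrac12\langle\xi w,w\rangle=\tilde\kappa(\tR,ww^*)-\kappa(R,w^*w).
\end{equation}

We use Witt's theorem in this form: two injective maps from a module into $V$ which pull $B$ back to the same form, possibly degenerate, differ by an element of $G$. We also use the following standard facts on $\slt$-triples (see \cite[Chapter 3]{CM93}).
\begin{itemize}
\item The maps $X^j:V_{-j}\to V_j$, $j\ge0$, are bijective. Conversely, a grading and an endomorphism of degree $2$ with this property come from a unique triple in $\End(V)$.
\item Triples of the same type are conjugate.
\item An element of $G$ centralizing $X$ is the sum of an element of $M_X$ and an endomorphism which raises degrees.
\end{itemize}

\subsection{Lifting of $\slt$-triples}

\begin{lemma}\label{lem:lift}
Let $\Orb$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(a)] The orbit $\Theta(\Orb)$ is well defined, and $\Orb^{\Max}_{\gamma,\tga}\ne\emptyset$ for all $\gamma,\tga$ of types $\Orb,\Theta(\Orb)$.
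\item[(b)] If $T\in\Orb^{\Max}_{\gamma,\tga}$, then $T:V_j\to\tV_{j+1}$ is bijective for $j\ge0$.
\item[(c)] For such $T$, the map $\tm\mapsto T^{-1}\tm T$ is a homomorphism of $\tilde M_{\tX}$ onto $M_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $T$ injective with $T^*T=X$. Since $\tB(Tv,Tv')=B(v,Xv')$, Witt's theorem shows that $T$ is unique up to $\tG$. Also $TT^*$ is unchanged when $T$ is replaced by $Tg$ with $g\in G$. Hence $\Theta(\Orb)$ is well defined.

Give $TV_j$ the degree $j+1$. Two homogeneous vectors of $TV$ are then orthogonal unless their degrees add up to $0$, and the radical $T\ker X$ of $TV$ lies in positive degrees. Choose a graded complement to the radical in $TV$. In its orthogonal, choose an isotropic module $F$ in perfect duality with the radical. Give $F$ the dual grading, and put $(TV\oplus F)^\perp$ in degree $0$. This grading of $\tV$ is compatible with $\tB$, so it comes from some $\tilde H\in\tilde\g$.

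Now $T$ and $T^*$ have degree $1$, and $T:V_j\to\tV_{j+1}$ is bijective for $j\ge0$. So is its adjoint $T^*:\tV_{-j-1}\to V_{-j}$, and hence so is $(TT^*)^{j+1}=TX^jT^*:\tV_{-j-1}\to\tV_{j+1}$. Thus there is a unique triple $\{TT^*,\tilde H,\tilde Y\}$ in $\End(\tV)$, and uniqueness forces $\tilde Y^*=-\tilde Y$. A conjugation by $\tG$ takes this triple to $\tga$.

(b) The map $TT^*:\tV_{j-1}\to\tV_{j+1}$ is onto for $j\ge0$.

(c) As $T^*$ is onto, $TV=\tX\tV$ is stable under $\tm$. So $m=T^{-1}\tm T$ is defined, and it preserves the grading. From $\tm\tX=\tX\tm$ we get $mT^*=T^*\tm$, and the adjoint of $Tm=\tm T$ is $m^*T^*=T^*\tm^{-1}$. These relations give $m^*m=1$ and $mX=Xm$. Conversely, for $m\in M_X$, Witt's theorem gives $\tilde g\in\tG$ with $\tilde gT=Tm$. This $\tilde g$ centralizes $\tX$. Its component $\tm\in\tilde M_{\tX}$ of degree $0$ satisfies $\tm T=Tm$.
\end{proof}

\subsection{A stabilizer}
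Fix $\gamma$, $\tga$ and $T\in\Orb^{\Max}_{\gamma,\tga}$ from now on. The block $\Hom(V_b,\tV_a)$ of $W$ has degree $a-b$, and it pairs only with $\Hom(V_{-b},\tV_{-a})$. Consider the isotropic subspaces
\[
\X=\Hom(V,\tV_{>0}),\qquad L=\Hom(V,\tV_{<0}),\qquad K=L\oplus\Hom(V_{>0},\tV_0).
\]
We have
\[
W/L^\perp=\X,\qquad L^\perp/L=\Hom(V,\tV_0),\qquad K^\perp/K=\Hom(V_0,\tV_0).
\]
The group $G\times\tN$ preserves $L$, and so acts on $\X$. The group $N\times\tN$ preserves $K$ and acts trivially on $K^\perp/K$. We write $[w]$ for the class of $w\in K^\perp$ modulo $K$.

Let $T_+$ be the component of $T$ in $\X$. Let $S$ be its stabilizer in $G\times\tN$, with Lie algebra $\s$; this algebra is graded because $T_+$ is homogeneous. Put
\[
\z=\{R\in\g\mid RV\subset V_{<0}\},\qquad Z=\exp\z,
\]
and define $\tilde\z$ and $\tilde Z$ likewise. Taking adjoints shows that $\z$ kills $V_{\le0}$. Hence $\z\subset\uu$, and similarly $\tilde\z\subset\tilde\uu$.

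\begin{lemma}\label{lem:S}
\begin{enumerate}
\item[(a)] The stabilizer of $T_+$ in $G$ is $Z$. The group $S$ lies in $N\times\tN$ and projects onto both factors. It contains $(1,\exp(C-C^*))$ for all $C\in\Hom(\tV_{>0},\tV_0)$.
\item[(b)] Let $s=\exp\xi\in S$, with $\xi=(R,\tR)$. Then $s^{-1}T-T\in K^\perp$, and
\[
[s^{-1}T-T]=-[\xi_{-1}T],\qquad \tfrac12\langle sT,T\rangle=\tilde\kappa(\tX,\tR)-\kappa(X,R).
\]
\item[(c)] As $\xi=(R,\tR)$ runs over $\s_{-1}$, the rule $\tR\mapsto(-[\xi T],R)$ defines an isomorphism of symplectic spaces $\tilde\g_{-1}\cong (K^\perp/K)\oplus\g_{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Lemma \ref{lem:lift}(b), $T_+$ identifies $V/V_{<0}$ with $\tV/\tV_{\le0}$. So $(g,\tilde n)\in S$ exactly when $g$ preserves $V_{<0}$ and $g,\tilde n$ induce the same automorphism of this quotient. If $g$ induces the identity, then $g-1$ maps $V$ into $V_{<0}$ and, by duality, kills $V_{\le0}$. This means that $g\in Z$. Every degree-lowering endomorphism $C$ of the quotient is induced both by an element of $\n$ and by an element of $\tilde\n$: regard $C$ as an endomorphism of $V_{\ge0}$ or of $\tV_{>0}$, and take $C-C^*$. Thus $N$ and $\tN$ induce the same group of automorphisms of the quotient, and the assertions follow.

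(b) The map $s^{-1}T-T$ has values in $\tV_{\le0}$ and degree at most $0$, so it lies in $K^\perp$. Its class depends only on its component of degree $0$, which is $-\xi_{-1}T$. Next, $T$ pairs only with the component of $sT$ of degree $-1$, which is $\xi_{-2}T+\frac12\xi_{-1}^2T$. Since $\langle\xi_{-1}^2T,T\rangle=-\langle\xi_{-1}T,\xi_{-1}T\rangle=0$, the last formula follows from \eqref{eq:moment}.

(c) By (a), $\s_{-1}$ projects onto $\tilde\g_{-1}$ and onto $\g_{-1}$. The first projection is injective, since $\z\subset\uu$. The kernel of the second consists of the $\xi=(0,C-C^*)$ with $C\in\Hom(\tV_1,\tV_0)$. For these, $[\xi T]=CT|_{V_0}$, so the kernel maps bijectively to $K^\perp/K$. The rule is therefore a linear isomorphism. It is symplectic because, by \eqref{eq:moment},
\[
\langle\xi T,\xi'T\rangle=\tfrac12\langle[\xi,\xi']T,T\rangle=\tilde\kappa(\tX,[\tR,\tR'])-\kappa(X,[R,R']).\qedhere
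\]
\end{proof}

\section{Realizations of the oscillator representation and of the models}\label{sec:osc}

\subsection{Mixed models}
Let $\Lambda\subset W$ be isotropic. Let $e_\Lambda:\Y\to\Y_\Lambda$ be the largest quotient on which $h(\Lambda)$ acts trivially (the largest Hausdorff one, for Archimedean $k$). Put $e_{\Lambda,w}=e_\Lambda\circ h(w)$ for $w\in W$. The following facts are standard; see \cite[Chapter 2]{MVW87} and \cite{Fo89}.
\begin{itemize}
\item $\Y_\Lambda$ is the Heisenberg representation $h_\Lambda$ of $\Lambda^\perp/\Lambda$. Letting $w$ run over an isotropic complement of $\Lambda^\perp$, the maps $e_{\Lambda,w}$ identify $\Y$ with the space of $\Y_\Lambda$-valued Schwartz functions on that complement.
\item If $g$ preserves $\Lambda$, then $\omega(g)$ induces an operator $\omega_\Lambda(g)$ on $\Y_\Lambda$. This operator is unitary if $|\det(g|_\Lambda)|=1$. It is the identity if $g\in N\times\tN$ and $g$ acts trivially on $\Lambda^\perp/\Lambda$.
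\end{itemize}
For $g$ preserving $\Lambda$ and $u\in\Lambda^\perp$, the definitions give
\begin{equation}\label{eq:bundle}
e_{\Lambda,w}\,\omega(g)=\omega_\Lambda(g)\,e_{\Lambda,g^{-1}w},\qquad
e_{\Lambda,w+u}=\psi(\tfrac12\langle w,u\rangle)\,h_\Lambda(u)\,e_{\Lambda,w}.
\end{equation}
In particular, if $\omega_\Lambda(s)=1$ and $s^{-1}w-w\in\Lambda^\perp$, then
\begin{equation}\label{eq:fibre}
e_{\Lambda,w}\,\omega(s)=\psi(\tfrac12\langle sw,w\rangle)\,h_\Lambda(s^{-1}w-w)\,e_{\Lambda,w}.
\end{equation}

We realize $\Y$ as $\Sch(\X;\Y_L)$. By \eqref{eq:bundle}, $G\times\tN$ acts on it as on the sections of a bundle over $\X$, and $(\omega(g)f)(A)=\omega_L(g)f(Ag)$ for $g\in G$. Also by \eqref{eq:bundle}, $e_{L,T}$ is evaluation at $T_+$ followed by an automorphism of $\Y_L$. The further quotient $e_{K,T}$ is described by the next lemma.

\begin{lemma}\label{lem:heis}
The action of $S$ on $\Y$ descends through $e_{K,T}$ to $\Y_K$, and there is a unitary isomorphism of $S$-modules
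\[
\Ss_\tga\cong\Y_K\otimes\Ss_\gamma .
\]
Up to scalars, the kernel of $S\to N$ acts on $\Y_K$ through the full set of operators $h_K(w)$, $w\in K^\perp/K$.
\end{lemma}

\begin{proof}
By \eqref{eq:fibre} and Lemma \ref{lem:S}(b), the element $\exp\xi\in S$ acts on $\Y_K$ by
\[
\psi\big(\tilde\kappa(\tX,\tR)-\kappa(X,R)\big)\,h_K(-[\xi_{-1}T]).
\]
By \eqref{eq:rho}, it acts on $\Y_K\otimes\Ss_\gamma$ and on $\Ss_\tga$ by $\psi(\tilde\kappa(\tX,\tR))$ times
\[
h_K(-[\xi_{-1}T])\otimes h_\gamma(R_{-1})\qquad\text{and}\qquad h_\tga(\tR_{-1}),
\]
respectively. Both assertions now follow from Lemma \ref{lem:S}(c) and the Stone--von Neumann theorem.
\end{proof}

\subsection{Generalized Whittaker models as invariant linear forms}
Let $\check\Ss_\gamma$ be the smooth contragredient of $\Ss_\gamma$. For a smooth representation $\sigma$ of $G$ we have
\begin{equation}\label{eq:forms}
\Wh_\gamma(\sigma)=\Hom_N(\sigma\otimes\check\Ss_\gamma,\C).
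\end{equation}
For non-Archimedean $k$ this holds because $\Ss_\gamma$ is admissible. For Archimedean $k$, choose $\Delta=1-\sum R_i^2\in U(\n)$ acting on $\check\Ss_\gamma$ as a Hermite operator. An invariant form $b$ satisfies $|b(v,y)|\le q(v)\|\Delta^ry\|$ for some continuous seminorm $q$ and some $r$. By invariance, $|b(v,y)|\le q(\Delta^nv)\|\Delta^{r-n}y\|$ for all $n$. So $v\mapsto b(v,\cdot)$ is a continuous map into $\Ss_\gamma$.

We also recall the usual description of $\Theta(\pi)$ as the space $(\Y\otimes\check\pi)_G$ of (Hausdorff) coinvariants; cf.\ \cite[Section 1.2]{Zh25}. It holds because every invariant form on $\Y\otimes\check\pi$ comes from a $G$-map $\Y\to\pi$. This follows from admissibility, or for Archimedean $k$ from the Casselman--Wallach theorem as in \cite[Section 3]{SZ11}. Applying \eqref{eq:forms} to $\tG$, we obtain
\begin{equation}\label{eq:start}
\Wh_\tga(\Theta(\pi))=\Hom_{G\times\tN}(\Y\otimes E,\C),\qquad E=\check\pi\otimes\check\Ss_\tga .
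\end{equation}
The kernel of $\mathbf G\to G$ acts trivially on $\Y\otimes E$, so $G$ may be taken here to be the linear group.

\section{Generalized Whittaker models and Howe correspondence}\label{sec:main}

\subsection{The key proposition and the proof of the main result}
Let $\X^\circ\subset\X$ be the open set of surjective maps $A:V\to\tV_{>0}$, that is, those for which $A^*$ is injective on $\tV_{<0}$. It contains $T_+$. Put $\Y^\circ=\Sch(\X^\circ;\Y_L)\subset\Y$. This subspace is stable under $G$, $\tN$ and $\tilde M_{\tX}$.

\begin{proposition}\label{prop:key}
Let $E$ be any complex vector space, Fr\'echet if $k$ is Archimedean. Every linear form $\lambda$ on $\Y^\circ\otimes E$ such that
\begin{equation}\label{eq:eigen}
\lambda\circ(\omega(u)\otimes1)=\chi_\tga(u)\,\lambda\qquad\text{for all }u\in\tU
\end{equation}
has exactly one extension to $\Y\otimes E$ with the same property.
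\end{proposition}

We first show how the theorem follows.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $E$ as in \eqref{eq:start}. On $E$ the group $\tU$ acts by $\chi_\tga^{-1}$, so \eqref{eq:eigen} is just $\tU$-invariance. Since $\tU$ is normal in $G\times\tN$, Proposition \ref{prop:key} allows us to replace $\Y$ by $\Y^\circ$ in \eqref{eq:start}.

\smallskip
\emph{Step 1: restriction to one orbit.} By \eqref{eq:fibre} and \eqref{eq:moment}, for $\tR\in\tilde\z$ the element $\exp\tR$ acts on $\Y^\circ\otimes E$ as multiplication by the function
\[
A\longmapsto\psi\big(\tilde\kappa(\tR,AA^*-\tX)\big)=\psi\big(\tilde\kappa(\tR,AA^*-T_+T_+^*)\big).
\]
Here $AA^*-T_+T_+^*$ lies in $\tilde\g\cap\Hom(\tV_{<0},\tV_{>0})$, which is dual to $\tilde\z$. It is a submersive function of $A\in\X^\circ$. Indeed, the differential of $\tilde\kappa(\tR,AA^*)$ is $\langle\tR A,\cdot\rangle$, and $\tR A$ is a non-zero element of $L$ when $\tR\ne0$ and $A$ is surjective. By (S1) of the Appendix, the $\tilde Z$-invariant forms on $\Y^\circ\otimes E$ are the forms on $\Sch(\Omega;\Y_L\otimes E)$, where
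\[
\Omega=\{A\in\X^\circ\mid AA^*=T_+T_+^*\}.
\]
For $A\in\Omega$ the map $A^*:\tV_{<0}\to V$ is injective, and $B(A^*v,A^*v')=\tB(AA^*v,v')$ does not depend on $A$. By Witt's theorem and Lemma \ref{lem:S}(a), $\Omega=T_+G\cong Z\backslash G$.

\smallskip
\emph{Step 2: Frobenius reciprocity.} By (S2), the $G\times\tilde Z$-invariant forms on $\Y^\circ\otimes E$ are exactly the forms
\[
\lambda_\mu(F)=\int_{Z\backslash G}\mu(gF)\,dg,
\]
where $\mu$ is a uniquely determined $Z$-invariant form on $\Y\otimes E$ which factors through $e_{L,T}\otimes1$. For $s=(n,\tilde n)\in S$, the substitution $g\mapsto ng$ gives $\lambda_\mu\circ\tilde n=\lambda_{\mu\circ s}$. As $S$ projects onto $\tN$, the form $\lambda_\mu$ is $\tN$-invariant if and only if $\mu$ is $S$-invariant.

\smallskip
\emph{Step 3: the $S$-invariant forms.} Let $C\in\Hom(\tV_{\ge2},\tV_0)$ and $s=\exp(C-C^*)$, so that $s\in S\cap\tU$. By \eqref{eq:fibre} and Lemma \ref{lem:S}(b),
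\[
e_{L,T}\,\omega(s)=\chi_\tga(s)\,h_L(-CT)\,e_{L,T}.
\]
By Lemma \ref{lem:lift}(b), $CT$ runs over all of $\Hom(V_{>0},\tV_0)=K/L$. So an $S$-invariant $\mu$ factors through $e_{K,T}\otimes1$. By Lemma \ref{lem:heis}, our forms $\mu$ are thus the $S$-invariant forms on
\[
\Y_K\otimes E\cong(\Y_K\otimes\check\Y_K)\otimes(\check\pi\otimes\check\Ss_\gamma).
\]
The kernel of $S\to N$ acts on the first bracket only, through the diagonal action of all the operators $h_K(w)$. Up to a scalar, the only invariant form for this action is the canonical pairing. So $\mu$ is the tensor product of that pairing with a form on $\check\pi\otimes\check\Ss_\gamma$. Since $S$ projects onto $N$, the form $\mu$ is $S$-invariant exactly when the latter form is $N$-invariant.

In view of \eqref{eq:forms}, we have obtained an isomorphism $\Phi_T:\Wh_\gamma(\check\pi)\to\Wh_\tga(\Theta(\pi))$. Regard $\Phi_T(\lambda)$ as a map from $\Y\otimes\check\pi$ to $\Ss_\tga=\Y_K\otimes\Ss_\gamma$. It is then characterized by the weak integral
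\begin{equation}\label{eq:Phi}
\Phi_T(\lambda)(f\otimes v)=\int_{Z\backslash G}e_{K,T}(\omega(g)f)\otimes\lambda(\check\pi(g)v)\,dg,\qquad f\in\Y^\circ,\ v\in\check\pi.
\end{equation}

\smallskip
\emph{Step 4: equivariance.} Let $(\tm,\tilde a)\in\tilde M_{\chi_\tga}$, and choose $m\in\mathbf G$ over $T^{-1}\tm T$. The element $r=(m,\tm)$ fixes $T$, preserves $K$, and normalizes $Z$ and $S$. Since $m$ preserves the non-degenerate forms $B(X^j\cdot,\cdot)$ on $V_{-j}$, its determinant on each weight space has absolute value $1$. The same holds for $\tm$. Therefore left translation by $m$ preserves the measure on $Z\backslash G$, and $c=\omega_K(r)$ is unitary. By \eqref{eq:bundle}, $e_{K,T}\,\omega(r)=c\,e_{K,T}$.

Choose $a$ so that $(m,a)\in M_{\chi_\gamma}$. Both $\tilde a$ and $c\otimes a$ implement conjugation by $r$ on the irreducible $S$-module $\Ss_\tga$. So there is a unique such $a$ with $\tilde a=c\otimes a$. Set
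\[
\phi_T(\tm,\tilde a)=(m,a).
\]
Changing the lift of $m$ or the representative of $(\tm,\tilde a)$ does not change this element of $M_{\chi_\gamma}$. The map $\phi_T$ is a homomorphism and is the identity on the central circle, so it is surjective by Lemma \ref{lem:lift}(c). Finally, substituting $g\mapsto m^{-1}g$ in \eqref{eq:Phi} gives
\[
\tilde a\,\Phi_T(\lambda)(\omega(\tm)^{-1}f\otimes v)=\int_{Z\backslash G}e_{K,T}(\omega(g)f)\otimes a\lambda(\check\pi(m^{-1}g)v)\,dg .
\]
The right side is $\Phi_T((m,a)\cdot\lambda)(f\otimes v)$, as required.
\end{proof}

\subsection{Preparation for the key proposition}
If $k$ is non-Archimedean, put $k_0=k$, $\tau=\mathrm{id}$ and $\psi_0=\psi$. Otherwise put $k_0=\R$ and $\psi_0(t)=e^{\sqrt{-1}\,t}$, and write $\psi=\psi_0\circ\tau$ with $\tau:k\to\R$ linear. Let $\Tr_{D/k}$ be the trace of the regular representation of $D$. Then $\beta=\tau\circ\Tr_{D/k}\circ B$ and $\tilde\beta=\tau\circ\Tr_{D/k}\circ\tB$ are non-degenerate $k_0$-bilinear forms.

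For $v,v'\in\tV$, define
\[
R(v,v')=v'\tB(v,\cdot)-\tilde\epsilon\,v\tB(v',\cdot)\in\tilde\g .
\]
Taking traces gives $\tau\tilde\kappa(R(v,v'),\tR)=\tilde\beta(\tR v,v')$ for all $\tR\in\tilde\g$. In particular,
\begin{equation}\label{eq:ham}
\tau\tilde\kappa(R(v,v'),ww^*)=\beta(w^*v,w^*v'),\qquad w\in W.
\end{equation}

Choose a $k_0$-basis $v_1,\dots,v_d$ of $\tV_{<0}$ consisting of vectors of weights $a_1\le\dots\le a_d<0$. As $\tX$ is injective on $\tV_{<0}$, there are $v_j'\in\tV_{-a_j-2}$ with $\tilde\beta(\tX v_i,v_j')=\delta_{ij}$. For $i\le j$ the weights of $v_i$ and $v_j'$ add up to at most $-2$. Hence, for $t\in k_0$,
\begin{equation}\label{eq:rels}
\tB(v_i,v_j')=0,\qquad R(v_i,v_j')\in\tilde\uu,\qquad \chi_\tga(\exp tR(v_i,v_j'))=\psi_0(t\delta_{ij})\qquad(i\le j).
\end{equation}
Define functions of $w\in W$ by
\[
x_i=w^*v_i,\qquad y_j=w^*v_j',\qquad p_0=1,\qquad p_j=x_1\wedge\dots\wedge x_j\in\textstyle\bigwedge_{k_0}^jV .
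\]
The $x_i$ and the $p_j$ are functions on $\X=W/L^\perp$, and $\X^\circ=\{p_d\ne0\}$. Each $p_j$ is $\tN$-invariant, because $\tN$ fixes $v_1\wedge\dots\wedge v_j$.

\subsection{Proof of the key proposition: $k$ non-Archimedean}
The group $\tU$ is an increasing union of compact open subgroups, so taking $(\tU,\chi_\tga)$-coinvariants is exact. The module $\Y/\Y^\circ$ has a filtration with quotients $\Sch(\X_j;\Y_L)$, where
\[
\X_j=\{p_{j-1}\ne0,\ p_j=0\},\qquad 1\le j\le d.
\]
It suffices to show that these quotients have no coinvariants.

Fix $t\in k$ with $\psi(t)\ne1$. For $A\in\X_j$ there is a unique $v\in v_j+\sum_{i<j}kv_i$ with $A^*v=0$, and it depends continuously on $A$. Put $R_A=R(v,v_j')$ and $u_A=\exp tR_A$. By \eqref{eq:rels}, we have $u_A\in\tU$, $\chi_\tga(u_A)=\psi(t)$ and $R_Av=0$. Moreover $R_AA$ takes its values in $vD$. Hence $u_A^{\pm1}A=A\pm tR_AA\in A+L$, and \eqref{eq:fibre} and \eqref{eq:ham} give
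\[
(\omega(u_A)f)(A)=f(A)\qquad\text{for all }f\in\Sch(\X_j;\Y_L).
\]
Given $f$, choose a compact open subgroup $U_0\subset\tU$ containing $u_A$ for all $A\in\operatorname{supp}f$. With a Haar measure of total mass $1$, put
\[
\bar f=\int_{U_0}\chi_\tga(u)^{-1}\omega(u)f\,du .
\]
For $A\in\operatorname{supp}f$ we have $\bar f(A)=(\omega(u_A)\bar f)(A)=\psi(t)\bar f(A)$, so $\bar f(A)=0$. Since $\bar f$ is $U_0$-equivariant and supported in $U_0\cdot\operatorname{supp}f$, it is zero. But $f$ and $\bar f$ have the same image in the coinvariants. \qed

\subsection{Proof of the key proposition: $k$ Archimedean}
Let $\A$ be the Weyl algebra, generated by the operators $dh(u)$, $u\in W$, on $\Y$. It acts by differential operators on $\X$, and so preserves $\Y^\circ$. Identify the linear function $\tau\langle\cdot,u\rangle$ on $W$ with $-\sqrt{-1}\,dh(u)\in\A$. Then polynomials on $\X$ act by multiplication. For $\tR\in\tilde\uu$, the operator $d\omega(\tR)$ lies in $\A$: it is $\sqrt{-1}$ times the symmetrization of the quadratic function $\frac12\tau\langle\tR w,w\rangle=\tau\tilde\kappa(\tR,ww^*)$ \cite[Chapter 4]{Fo89}.

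The coordinates of the function $w\mapsto w^*v$ correspond to elements $u\in\Hom(V,vD)$. By \eqref{eq:rels}, the coordinates of $x_1,\dots,x_j$ therefore commute in $\A$ with each other and with those of $y_j$. Thus \eqref{eq:ham} gives, with no ambiguity of ordering,
\begin{equation}\label{eq:quad}
d\omega(R(v_i,v_j'))=\sqrt{-1}\,\beta(x_i,y_j)\qquad(i\le j).
\end{equation}

Let $J\subset\A$ be the span of the operators $d\omega(\tR)-d\chi_\tga(\tR)$ for $\tR\in\tilde\uu$. Let $I\subset\A$ be the span of the coordinates of $p_d$. Write $I^n$ and $J^n$ for the spans of the $n$-fold products. The elements of $I$ commute with those of $J$, since $p_d$ is $\tN$-invariant. Call an element $\lambda$ of a right $\A$-module an \emph{eigenvector} if $\lambda J=0$; we allow $\lambda=0$.

\begin{lemma}\label{lem:weyl}
In any right $\A$-module, an eigenvector $\lambda$ with $\lambda I^n=0$ for some $n$ is zero.
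\end{lemma}

\begin{proof}
The space $\lambda I^{n-1}$ consists of eigenvectors killed by $I$. By induction on $n$ we may thus assume that $\lambda p_d=0$. We claim that $\lambda p_j=0$ implies $\lambda p_{j-1}=0$. Contracting $p_j$ with $y_j$ by means of $\beta$ gives
\[
\sum_{i=1}^j(-1)^{j-i}\,\beta(x_i,y_j)\;x_1\wedge\dots\wedge\widehat{x_i}\wedge\dots\wedge x_j .
\]
By the commutation relations above, the coordinates of this expression lie in the right ideal generated by the coordinates of $p_j$. So they kill $\lambda$. On the other hand, $\lambda\,\beta(x_i,y_j)=\delta_{ij}\lambda$ by \eqref{eq:rels} and \eqref{eq:quad}, so the expression sends $\lambda$ to $\lambda p_{j-1}$. This proves the claim, and hence $\lambda=\lambda p_0=0$.
\end{proof}

Let $\F$ and $\F^\circ$ be the duals of $\Y\otimes E$ and $\Y^\circ\otimes E$. They are right $\A$-modules, and their eigenvectors are the forms satisfying \eqref{eq:eigen}. The restriction map $\operatorname{res}:\F\to\F^\circ$ is onto, by the Hahn--Banach theorem. By (S3), each element of its kernel is killed by some $I^n$. So the kernel contains no non-zero eigenvector, by Lemma \ref{lem:weyl}. This proves uniqueness.

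For existence, let
\[
\F_J=\{\lambda\in\F\mid\lambda J^n=0\text{ for some }n\}.
\]
This is an $\A$-submodule. Indeed, for $a\in\A$ all $l$-fold commutators of $a$ with $J$ vanish when $l$ is large, since $\tilde\uu$ acts nilpotently on $W$, and then $aJ^{n+l}\subset J^n\A$. Moreover $\operatorname{res}$ is injective on $\F_J$. For if $\lambda\in\F_J$ were a non-zero element of the kernel, the last non-zero space $\lambda J^n$ would consist of eigenvectors in the kernel.

Now let $\lambda^\circ\in\F^\circ$ be an eigenvector, and let $\lambda\in\F$ be any extension of it. The finite-dimensional space $\lambda J$ lies in the kernel of $\operatorname{res}$. So for large $n$ we have $\lambda I^nJ=\lambda JI^n=0$, and hence $\lambda I^n\subset\F_J$. The image of $\lambda^\circ$ in the $\A$-module $\F^\circ/\operatorname{res}(\F_J)$ is therefore an eigenvector killed by $I^n$. By Lemma \ref{lem:weyl} it is zero. Thus $\lambda^\circ=\operatorname{res}(\lambda')$ for some $\lambda'\in\F_J$. Since $\operatorname{res}$ is injective on $\F_J$, the form $\lambda'$ is an eigenvector. \qed

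\appendix
\section{Some facts on Schwartz functions}

Let $\X^\circ$ be a Zariski open subset of a $k$-vector space $\X$, and let $E$ be a complex vector space. For non-Archimedean $k$, Schwartz functions are the locally constant functions of compact support. For Archimedean $k$, the space $E$ is Fr\'echet, and Schwartz functions are those on Nash manifolds \cite{dC91,AG08}. In that case $\Sch(\X^\circ;E)=\Sch(\X^\circ)\otimes E$ is the closure in $\Sch(\X;E)$ of the smooth functions with compact support in $\X^\circ$.

\medskip
\noindent{\bf (S1)} \emph{Let $q$ be a polynomial submersion from $\X^\circ$ to a $k$-vector space, and let $\Omega=q^{-1}(0)$. A linear form on $\Sch(\X^\circ;E)$ is invariant under multiplication by $\psi\circ\ell\circ q$ for all linear functionals $\ell$ if and only if it is the pull-back of a linear form on $\Sch(\Omega;E)$. The latter form is unique.}

\smallskip
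The restriction map to $\Sch(\Omega;E)$ is onto \cite{BZ76,AG08}, and cutting off shows that the compactly supported functions are dense in its kernel. So the assertion is local. For non-Archimedean $k$, it holds because near each point outside $\Omega$ some $\psi\circ\ell\circ q$ is a constant other than $1$. For Archimedean $k$, an invariant form is killed by the real coordinates of $q$, and locally these generate the ideal of $\Omega$.

\medskip
\noindent{\bf (S2)} (Frobenius reciprocity; \cite[Section 2]{BZ76}, \cite[Section 6]{CS21}.) \emph{Let $Z$ be a unipotent algebraic subgroup of $G$. Let $E$ be a smooth representation of $G$, which for Archimedean $k$ need only be Fr\'echet of moderate growth. Let $G$ act on $\Sch(Z\backslash G;E)$ by $(gF)(x)=g\cdot F(xg)$. Then}
\[
\mu\longmapsto\Big(F\mapsto\int_{Z\backslash G}\mu(g\cdot F(Zg))\,dg\Big)
\]
\emph{is a bijection from $\Hom_Z(E,\C)$ onto $\Hom_G(\Sch(Z\backslash G;E),\C)$.}

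\medskip
\noindent{\bf (S3)} \emph{Let $k$ be Archimedean, and let $\lambda$ be a linear form on $\Sch(\X;E)$ which vanishes on $\Sch(\X^\circ;E)$. For large $n$, the form $\lambda$ is killed by every product of $n$ polynomials vanishing on $\X\setminus\X^\circ$.}

\smallskip
By continuity, the scalar distributions $\lambda(\cdot\otimes e)$, $e\in E$, all have order less than some $n$. Such a distribution kills every test function whose derivatives of order less than $n$ vanish on its support \cite[Theorem 2.3.3]{Ho83}.

\end{document}
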